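\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{Th}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}

\title{\bf Isothermic planes of finite total curvature\\ as rational soliton surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complete, simply connected isothermic surface of finite total
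curvature in $\E^d$, whose quadratic differential is meromorphic at the end,
is a rational soliton surface. It arises from a planar map by finitely many
inversions and Christoffel transformations, and its wave function is obtained
algebraically from that of the planar map. Only smoothness is assumed, and
umbilics are allowed. The Willmore energy of such a surface is a multiple of
$4\pi$. In particular we find all complete solutions of finite total curvature
of the isothermic Gauss--Mainardi--Codazzi system on the whole plane. Their
total curvature equals $8\pi n^2$, and in $\E^3$ those with a given $n$ depend
on $3n+1$ parameters.
\end{abstract}

\section{Introduction}

The geometers of the nineteenth century knew how to make new isothermic
surfaces from old ones long before anyone spoke of solitons. Two of their
devices are especially simple: inversion in a sphere, and the duality found by
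Christoffel in 1867. The deeper transformations of Darboux and Bianchi came
later, and it was from these that Cie\'sli\'nski, Goldstein and Sym \cite{CGS}
extracted a linear problem with a spectral parameter. The main result of
\cite{CGS} recovers an isothermic surface from the wave function of this
problem by a variant of Sym's formula.

The formula leaves the wave function to be found. This has been done for
surfaces built by dressing a known one \cite{Cie,Bur,CLO,TY}, and the
construction has been placed in the theory of curved flats \cite{BHPP} and
extended to every codimension \cite{Bur}. In all these works the soliton
character of the surface is put in by hand. Here we derive it from a geometric
hypothesis. We show that a complete isothermic plane of finite total curvature,
with a polynomial quadratic differential, can be reduced to a planar map by
the two simple devices mentioned above. Its wave function then follows from a
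finite algebraic recursion, and the surface is rational. The precise statements
are Theorems~\ref{main}--\ref{ends} in Section~\ref{final}.

\section{Isothermic surfaces and surfaces of finite total curvature}

Let $\br$ be a smooth conformal immersion of a domain of the plane $z=x+iy$
into $\E^d$, $d\ge3$, with the metric $e^{2\sigma}|dz|^2$. Let $P\not\equiv0$
be a holomorphic function. Away from its zeros there are \emph{natural
coordinates} $w=u+iv$, defined by $dw^2=P\,dz^2$. The immersion is
\emph{isothermic with respect to} $P\,dz^2$ if in these coordinates
\begin{equation}\label{forms}
 I=e^{2\vt}(du^2+dv^2),\qquad II=e^{\vt}(M\,du^2+K\,dv^2),
\end{equation}
where $K$ and $M$ are normal vector fields and
$\vt=\sigma-\frac12\log|P|$. This is the usual global definition \cite{Riv},
and it imposes no restriction on umbilics. The Gauss--Mainardi--Codazzi
equations are
\begin{equation}\label{GMC}
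 \vt_{,uu}+\vt_{,vv}+\langle K,M\rangle=0,\qquad
 (K_{,u})^\perp=\vt_{,u}M,\qquad (M_{,v})^\perp=\vt_{,v}K .
\end{equation}
A comma stands for a derivative and $\perp$ for the normal part. For $d=3$ we
have $K=k_1e^\vt$ and $M=k_2e^\vt$ with the principal curvatures $k_1,k_2$,
and \eqref{GMC} is the system studied in \cite{CGS}. The equations keep their
form if $u$ or $v$ changes sign, and if $(u,K)$ is exchanged with $(v,M)$.

We write $A$ for the second fundamental form, $H$ for the mean curvature
vector, $K_G$ for the Gaussian curvature and $dS$ for the area element. We
shall use three integrals:
\begin{equation}\label{energies}
\begin{aligned}
 \cE&=\int|A|^2dS=\int(|K|^2+|M|^2)\,du\,dv ,\\
 W&=\int|H|^2dS=\frac14\int|K+M|^2\,du\,dv ,\\
 \Gamma&=\int K_G\,dS=\int\langle K,M\rangle\,du\,dv=-\int\Delta\sigma\,dx\,dy .
\end{aligned}
\end{equation}
Here $\cE$ is the \emph{total curvature} and $W$ is the Willmore energy.
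Clearly $\cE=4W-2\Gamma$.

Two general facts about surfaces with $\cE<\infty$ are needed. By Huber's
theorem \cite{Hub}, a complete, noncompact, simply connected surface of this
kind is conformally equivalent to $\C$. By the theorem of M\"uller and
\v Sver\'ak \cite[Section 4.2]{MS}, if a conformal immersion of
$\{|z|\ge R\}$ has finite total curvature and is complete at infinity, then
\begin{equation}\label{MSth}
 \sigma-m\log|z|\ \hbox{ is bounded near $\infty$, for some integer }m\ge0 .
\end{equation}
So a complete, simply connected isothermic surface with $\cE<\infty$ and one
end comes with an entire function $P$. We assume that $P\,dz^2$ is meromorphic
at the end, which means that $P$ is a polynomial. Its degree is denoted by
$N$. The case $P=1$ is that of solutions of \eqref{GMC} on the whole
$(u,v)$-plane.

Algebraicity and quantization of energy are known for several classes of
surfaces governed by elliptic equations: minimal surfaces of finite total
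curvature \cite{CO}, Willmore spheres \cite{Bry}, and Bryant spheres with
smooth ends \cite{BP1} (see \cite{BP2} for a common framework). The system
\eqref{GMC} is of a different nature. Its Codazzi part is hyperbolic, and its
solutions need not be analytic. Rivi\`ere \cite{Riv} studied sequences of
closed isothermic surfaces with bounded $\cE$ and showed that energy can
concentrate along curvature lines. Fuchs \cite{Fuc} studied the transformations
near poles of order one and two of the quadratic differential. Our pole, at
$z=\infty$, has order $N+4$. We know of no earlier classification of isothermic
surfaces of finite total curvature that does not assume an additional equation
or a symmetry.

\section{The starting point: the linear problem and two classical
transformations}\label{start}

The material of this section is known \cite{Bur,HJ}. We record the formulae in
the form in which they will be used. Consider $\E^d$, with an orthonormal basis
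$\be_1,\dots,\be_d$, as a subspace of its Clifford algebra, with
$\mathbf a^2=|\mathbf a|^2$. Then $\mathbf a^{-1}=\mathbf a/|\mathbf a|^2$ is
the inversion in the unit sphere. Put
\begin{equation}\label{eta}
 \eta=e^{-2\vt}(\br_{,u}\,du-\br_{,v}\,dv)
 =e^{-2\sigma}\bigl(P\,\br_{,\bar z}\,dz+\bar P\,\br_{,z}\,d\bar z\bigr).
\end{equation}
The second expression is smooth at the zeros of $P$. The form $\eta$ is closed
because $\br_{,uv}=\vt_{,v}\br_{,u}+\vt_{,u}\br_{,v}$, and
$d\br\wedge\eta=\eta\wedge d\br=0$ because $\br_{,u}$ and $\br_{,v}$
anticommute. These are the integrability conditions of
\begin{equation}\label{LP}
 d\Psi=\mat{0}{d\br}{t\eta}{0}\Psi ,\qquad \Psi|_{t=0}=\mat1\br01 .
\end{equation}
A \emph{wave function} is a solution of \eqref{LP} which is an entire power
series in $t$. One always exists on a simply connected domain. For $d=3$,
\eqref{LP} is gauge equivalent to the linear problem of \cite{CGS}, with $t$
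proportional to the square of the spectral parameter used there. Sym's formula
takes the form
\begin{equation}\label{Sym}
 \br=\Psi_{12}|_{t=0},\qquad \br^*=\partial_t\Psi_{21}|_{t=0},\qquad d\br^*=\eta .
\end{equation}

The surface $\br^*$ is the \emph{Christoffel transform} of $\br$. It is defined
up to translation. Away from the zeros of $P$ it is isothermic with respect to
the same differential, and
\begin{equation}\label{dual}
\begin{gathered}
 \sigma^*=\log|P|-\sigma,\qquad K^*=-K,\qquad M^*=M,\qquad \eta^*=d\br,\\
 \Psi^*=\mat{\Psi_{22}}{\Psi_{21}/t}{t\Psi_{12}}{\Psi_{11}} .
\end{gathered}
\end{equation}
In particular $\br^{**}$ is a translate of $\br$.

Let $\bp\in\E^d$ and $\bs=\br-\bp$. The \emph{inversion} $\hat\br=\bs^{-1}$ is
also isothermic with respect to $P\,dz^2$. We have
$d\hat\br=-\bs^{-1}d\br\,\bs^{-1}$, $\hat\eta=-\bs\,\eta\,\bs$, and
\begin{equation}\label{inv}
\begin{gathered}
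 \hat\sigma=\sigma-2\log|\bs|,\qquad |\hat K-\hat M|=|K-M|,\\
 \hat\Psi=\mat{\bs^{-1}}{0}{1}{-\bs}\Psi\mat{-\bp}{1}{1}{0}.
\end{gathered}
\end{equation}
To verify the last formula, take a column $(a,b)$ with $da=d\br\,b$ and
$db=t\eta a$. Then $\hat a=\bs^{-1}a$ and $\hat b=a-\bs b$ satisfy
$d\hat a=d\hat\br\,\hat b$ and $d\hat b=t\hat\eta\hat a$. The constant factor on
the right restores the normalization at $t=0$.

An inversion followed by a Christoffel transformation therefore acts on wave
functions by
\begin{equation}\label{step}
 \Psi\ \longmapsto\ \mat{1}{-\bs}{t\,\bs^{-1}}{0}\Psi\mat{1}{-\bp/t}{0}{1/t}.
\end{equation}
The result is again entire in $t$. Such compositions underlie the Goursat
transformation of Hertrich-Jeromin \cite{HJ}.

Finally, consider planar maps. We identify $i$ with $\be_1\be_2$, so that
$\be_1z=x\be_1+y\be_2$. If $\br=\be_1g(z)$ with $g$ holomorphic, then
$\eta=(P/g')\,dz\,\be_1$. For $\alpha=\be_1a$ and $\beta=b$ the linear problem
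becomes the ordinary differential system
\begin{equation}\label{ODE}
 \alpha'=g'\beta,\qquad \beta'=t\,\frac{P}{g'}\,\alpha ,
\end{equation}
where complex numbers act by multiplication from the left.

Our plan is to run \eqref{step} backwards until the surface becomes planar. The
idea comes from the theory of rational Schr\"odinger potentials
\cite{AM,DG}, where Darboux transformations reduce a potential without
monodromy to zero. There the potential is rational from the outset. Here
rationality has to be proved, and this requires the vanishing theorem of
Section~\ref{vanish}. For a classification in a similar spirit for an elliptic
soliton equation, see \cite{LWY}.

\section{Analysis of the singular points}\label{sing}

The intermediate surfaces in our reduction may have ends and branch points,
even though the given surface has none in $\C$. We need a class that allows for
them.

For $z_0\in\C$ put $\varrho=|z-z_0|$, and for $z_0=\infty$ put $\varrho=|z|$.
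A conformal immersion of a punctured neighbourhood of $z_0$ has \emph{order}
$m\in\R$ at $z_0$ if $\omega=\sigma-m\log\varrho$ is bounded near $z_0$. We
write $F\asymp G$ if $F/G$ lies between two positive constants. The next lemma
is essentially contained in \cite{MS} and \cite[Theorem 3.1]{KL}, and the
blow-up argument is taken from there.

\begin{lem}\label{order}
Suppose that $\br$ has finite total curvature near $z_0$ and order $m$ at
$z_0$. Then $\nabla\omega$ is square integrable near $z_0$, and $m$ is an
integer different from $-1$. If $\varrho^{m+1}\to\infty$ as $z\to z_0$, then
$|\br|\asymp\varrho^{m+1}$. If $\varrho^{m+1}\to0$, then $\br$ has a limit
$\br(z_0)$ and $|\br-\br(z_0)|\asymp\varrho^{m+1}$.
\end{lem}

\begin{proof}
The substitution $z\mapsto1/z$ turns the order $m$ at $\infty$ into the order
$-m-2$ at $0$, so we may take $z_0=0$. The function
$\Delta\omega=-K_Ge^{2\sigma}$ is integrable. For a cut-off function $\chi$ with
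compact support in the punctured disc and $0\le\chi\le1$, integration by parts
gives
\[
 \int\chi^2|\nabla\omega|^2\le2\|\omega\|_\infty\|\Delta\omega\|_1
 +4\|\omega\|_\infty^2\int|\nabla\chi|^2 .
\]
The last integral stays bounded as the inner cut-off shrinks to $0$. Hence
$\nabla\omega\in L^2$.

Consider $\br_\ep(z)=\ep^{-m-1}(\br(\ep z)-\mathbf c_\ep)$ with
$\mathbf c_\ep=\br(\ep)$. Since
$|\nabla^2\br|\le Ce^\sigma(|\nabla\sigma|+e^\sigma|A|)$, these maps are bounded
in $W^{2,2}_{\rm loc}(\C\setminus\{0\})$. Any sequence $\ep\to0$ has a
subsequence along which they converge locally uniformly and in
$W^{1,2}_{\rm loc}$. The Dirichlet integrals of $\omega(\ep z)$ and of the
oriented tangent plane of $\br_\ep$ over any fixed annulus tend to zero. So we
may assume that both converge to constants. The limit map is then a holomorphic
function $h$ on $\C\setminus\{0\}$, with values in a plane, such that
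$|h'|=c|z|^m$ and $c>0$. As $h'$ is single-valued, $m\in\Z$. As $h$ is
single-valued, $m\ne-1$.

Integration of $|d\br|\le C|z|^m$ gives the limit $\br(0)$ when $m\ge0$, and
the upper bounds in both cases. Now repeat the blow-up with
$\mathbf c_\ep=\br(0)$ if $m\ge0$, and with $\mathbf c_\ep=0$ if $m\le-2$. Every
limit is $O(|z|^{m+1})$ on all of $\C\setminus\{0\}$, so it is a nonzero
multiple of $z^{m+1}$ with no additive constant. This gives the lower bounds.
\end{proof}

For $z_0\in\C$ let $\cR(z_0)$ be the set of germs $\varphi/\psi$, where
$\varphi$ and $\psi$ are smooth in a full neighbourhood of $z_0$ and
$\psi\asymp\varrho^k$ for some integer $k\ge0$. This is a ring, closed under
differentiation. If $F=\varphi/\psi\asymp\varrho^l$ with $l\in\Z$, then
$\varphi\asymp\varrho^{k+l}$. By Taylor's formula for $\varphi$ and $\psi$ we
then have
\begin{equation}\label{ring}
 1/F\in\cR(z_0),\qquad |\nabla\log F|\le C/\varrho .
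\end{equation}

\begin{Def}
Let $P$ be a polynomial and let $Z\subset\C$ be a finite set containing its
zeros. An immersion $\br$ of $\C\setminus Z$, isothermic with respect to
$P\,dz^2$, is \emph{admissible} if
\begin{enumerate}
\item[(i)] $\cE<\infty$, and $\br$ has an order $m(z_0)$ at each
$z_0\in Z\cup\{\infty\}$;
\item[(ii)] $\br$ has a single-valued wave function $\Psi$ on $\C\setminus Z$;
\item[(iii)] for each $z_0\in Z$, all components of the Taylor coefficients of
$\Psi$ in $t$ belong to $\cR(z_0)$.
\end{enumerate}
\end{Def}

A complete isothermic immersion of $\C$ with $\cE<\infty$ and polynomial $P$ is
admissible. Indeed, \eqref{LP} has smooth coefficients on all of $\C$, and
\eqref{MSth} supplies the order at infinity. Rigid motions preserve
admissibility, and $Z$ may always be enlarged.

\begin{lem}\label{closed}
If $\br$ is admissible, then so are $\br^*$ and $\hat\br=(\br-\bp)^{-1}$. The
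orders change as follows.
\begin{enumerate}
\item[(a)] $m^*=k-m$, where $k$ is the order of vanishing of $P$ at the point,
and $k=N$ at $\infty$.
\item[(b)] $\hat m=-m-2$ where $\br$ tends to $\bp$ or to infinity, and
$\hat m=m$ elsewhere.
\end{enumerate}
Moreover,
\begin{equation}\label{GB}
 \Gamma=2\pi\Bigl(\sum_{z_0\in Z}m(z_0)-m(\infty)\Bigr),
\end{equation}
\begin{equation}\label{Wrule}
 W^*=W-\Gamma,\qquad \Gamma^*=-\Gamma,\qquad \hat W-\hat\Gamma=W-\Gamma .
\end{equation}
\end{lem}

\begin{proof}
The assertions about $\br^*$ are read off from \eqref{Sym} and \eqref{dual}.

Let $\bar\sigma(\varrho)$ be the mean of $\sigma$ over a circle around a point
of order $m$. As $\bar\sigma-m\log\varrho$ is bounded, there is a sequence of
circles, tending to the point, along which
$\varrho\,\bar\sigma'(\varrho)\to m$. By the divergence theorem, the integrals
of $K_G\,dS$ over the domains bounded by such circles tend to the right side of
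\eqref{GB}. This proves \eqref{GB}. Note that this limit was computed from the
existence of the orders alone.

By Lemma~\ref{order}, near a point of $Z\cup\{\infty\}$ we have
$|\br-\bp|\asymp\varrho^{m+1}$ if $\br$ tends to $\bp$ or to infinity, and
$|\br-\bp|\asymp1$ otherwise. The solutions of $\br=\bp$ in $\C\setminus Z$ are
isolated, so they are finite in number. We add them to $Z$. Now \eqref{inv}
gives (b) and condition (ii), and together with \eqref{ring} it gives condition
(iii). Finally,
\[
 |\hat A|^2d\hat S=|K-M|^2du\,dv+2\hat K_G\,d\hat S .
\]
By the previous paragraph, the integrals of the right side are bounded along an
exhausting sequence of domains. The left side is nonnegative, so
$\hat\cE<\infty$. The last formula in \eqref{Wrule} follows from
$W-\Gamma=\frac14\int|K-M|^2du\,dv$.
\end{proof}

\begin{lem}\label{planar}
An admissible surface with $A\equiv0$ is congruent to $\be_1g(z)$ with $g$
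rational. The Taylor coefficients of its wave function are rational functions
of $x$ and $y$.
\end{lem}

\begin{proof}
The surface lies in a plane, so after a rigid motion $\br=\be_1g$ with $g$
holomorphic. Since $|g'|$ is comparable to a power of $\varrho$ at every point
of $Z\cup\{\infty\}$, the function $g$ is rational. By \eqref{ODE}, the Taylor
coefficients of a column of $\Psi$ satisfy $\beta_0'=0$,
$\alpha_k'=g'\beta_k$ and $\beta_{k+1}'=(P/g')\alpha_k$. A single-valued
primitive of a rational function is rational, and induction completes the
proof.
\end{proof}

\section{A vanishing theorem for the Codazzi equations}\label{vanish}

We now show that an admissible surface with $0\le m(\infty)\le N$ is planar.
Geometrically, the inequality says that both $\br$ and $\br^*$ run off to
infinity as $z\to\infty$. The proof has two parts. The first works near the
end, and the second carries the conclusion inwards.

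\begin{prop}\label{outer}
Let $\br$ be an immersion of $\{|z|>R\}$ with finite total curvature,
isothermic with respect to $P\,dz^2$, where $P=c\,z^N(1+O(1/z))$, $c\neq0$ and
$N\ge0$. If $\br$ has order $m$ at $\infty$ and $0\le m\le N$, then $A=0$ near
$\infty$.
\end{prop}

\begin{proof}
Put $\nu=N/2+1$ and $\mu=(m-N/2)/\nu$. The hypothesis gives $|\mu|<1$. Fix
$\ep\in(0,1/3)$ such that $|\mu|(1+\ep/2)<1$.

\smallskip
\emph{Step 1: reduction to quadrants.} On the universal cover of $\{|z|>R\}$
use the coordinate $\tilde w=\sqrt c\,z^\nu/\nu$. For a suitable branch,
$dw/d\tilde w\to1$ as $z\to\infty$. For $j\in\Z$ let
$\phi_j=\pi/4+j\pi/2$, and consider the half-plane
${\rm Re}(e^{-i\phi_j}\tilde w)>R'$, $|\arg\tilde w-\phi_j|<\pi/2$. It projects
injectively to the $z$-plane. If $R'$ is large, $dw/d\tilde w$ is close to $1$
on this convex set. So $w$ is injective there, $w/\tilde w\to1$ at infinity, and
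by Rouch\'e's theorem the image contains all points of large modulus with
$|\arg w-\phi_j|\le3\pi/8$. Multiplication of $w$ by a power of $i$ preserves
the form of \eqref{GMC}, so we take $j=0$.

For large $a$ the quadrant
\[
 Q=\{u>a,\ v>b\},\qquad b=-\ep a,
\]
lies in this chart. The union of these quadrants contains the far part of every
closed subsector of $-\arctan\ep<\arg w<\pi/2$. This sector is wider than
$\pi/2$, so finitely many values of $j$ account for a full neighbourhood of
$z=\infty$. It is therefore enough to prove that $K=M=0$ on $Q$ for all large
$a$.

In our chart,
$\vt=\mu\log|\tilde w|+\omega-\frac12\log|P/cz^N|+{\rm const}$. The second and
third terms have finite Dirichlet integral, by Lemma~\ref{order}. Also
$\nabla\log|\tilde w|-\nabla\log|w|=o(1/|w|)$, where $\nabla$ now refers to
$(u,v)$. Hence
\begin{equation}\label{split}
 \nabla\vt=\mu\nabla\log|w|+F,
\end{equation}
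where $F$ is the sum of a square integrable field and a field which is
$o(1/|w|)$.

\smallskip
\emph{Step 2: a bilinear estimate.} Let $B$ be a coordinate square of side
$\ell$ with $\|\nabla\vt\|_{L^2(B)}\le1/2$. We claim that
\begin{equation}\label{bil}
 \bigl\|\,|K|\,|M|\,\bigr\|_{L^2(B)}\le\frac2\ell\int_B(|K|^2+|M|^2)\,du\,dv .
\end{equation}
This is an elementary relative of the null form estimates for wave equations
\cite{KM}. Put $K^\sharp(v)=\max_u|K|$ and $M^\sharp(u)=\max_v|M|$, with maxima
taken in $B$. By \eqref{GMC},
\[
 K^\sharp(v)\le\frac1\ell\int|K|\,du+\int|\vt_{,u}|\,M^\sharp\,du .
\]
The Cauchy--Schwarz inequality gives
$\|K^\sharp\|_2\le\ell^{-1/2}\|K\|_{L^2(B)}+\frac12\|M^\sharp\|_2$. The same
holds with $K$ and $M$ exchanged. Adding the two, we get
\[
 \|K^\sharp\|_2+\|M^\sharp\|_2\le2\ell^{-1/2}
 \bigl(\|K\|_{L^2(B)}+\|M\|_{L^2(B)}\bigr).
\]
The left side of \eqref{bil} is at most $\|K^\sharp\|_2\|M^\sharp\|_2$, and the
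claim follows.

Let $w_0=a+ib$. Tile $Q$ by the square $w_0+[0,a]^2$ and, for each $k\ge0$, the
three squares of side $2^ka$ which fill
$w_0+([0,2^{k+1}a]^2\setminus[0,2^ka]^2)$. On a tile of side $\ell_0$ we have
$|w|\ge\ell_0/2$ and $|w-w_0|\le3\ell_0$. Cut each tile into $64$ squares $B$ of
side $\ell=\ell_0/8$. Then $\|\mu\nabla\log|w|\|_{L^2(B)}\le1/4$, and
$\delta=\sup_B\|F\|_{L^2(B)}$ tends to $0$ as $a\to\infty$. For large $a$ the
estimate \eqref{bil} thus applies to every $B$. Since $|w-w_0|\le24\ell$ on $B$,
summation over $B$ yields
\begin{equation}\label{error}
 \int_Q|K|\,|M|\,|w-w_0|\,|F|\le48\,\delta\int_Q(|K|^2+|M|^2).
\end{equation}

\smallskip
\emph{Step 3: a virial identity.} By \eqref{GMC},
\begin{multline}\label{virial}
 \bigl((u-a)|K|^2\bigr)_{,u}+\bigl((v-b)|M|^2\bigr)_{,v}\\
 =|K|^2+|M|^2+2\langle K,M\rangle\bigl((u-a)\vt_{,u}+(v-b)\vt_{,v}\bigr).
\end{multline}
On $Q$ we have $0<a<u$ and $|bv|\le\ep u|v|\le\ep|w|^2/2$. Therefore
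\begin{equation}\label{angle}
 \left|\frac{(u-a)u+(v-b)v}{|w|^2}\right|
 =\left|1-\frac{au+bv}{|w|^2}\right|\le1+\frac\ep2 .
\end{equation}
By \eqref{split}, \eqref{error} and \eqref{angle}, the right side of
\eqref{virial} is integrable on $Q$, and its integral is at least
\[
 \bigl(1-|\mu|(1+\ep/2)-96\,\delta\bigr)\int_Q(|K|^2+|M|^2).
\]
The coefficient is positive for large $a$. On the other hand, the integral of
the left side over $w_0+[0,T]^2$ equals $Tf(T)$, where
\[
 f(T)=\int_b^{b+T}|K(a+T,v)|^2dv+\int_a^{a+T}|M(u,b+T)|^2du .
\]
The function $f$ is integrable on $(0,\infty)$ because $\cE<\infty$. So
$Tf(T)\to0$ along some sequence $T\to\infty$, and $K=M=0$ on $Q$.
\end{proof}

\begin{prop}\label{inner}
If an admissible surface has $A=0$ near $\infty$, then $A\equiv0$.
\end{prop}

\begin{proof}
Let $S$ be the closure in $\C$ of the set where $A\ne0$. It is compact. Suppose
that it is not empty.

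\smallskip
\emph{Step 1: a non-characteristic supporting line.} The metric $|P||dz|^2$ on
$\C$ is complete. It is flat except for cone points at the zeros of $P$, where
the angles exceed $2\pi$. By the Cartan--Hadamard theorem it is a ${\rm CAT}(0)$
metric \cite[II.4.1]{BH}. Fix a point $o$, and let $z_0$ be a point of $S$
farthest from $o$, at distance $D>0$. Take a small open ball of radius $\ell_0$
around $z_0$ which contains no other point of $Z$, and let $S_0$ be the part of
$S$ in this ball.

Suppose that a point of the ball lies at distance $\ell>0$ from $z_0$, in a
direction making the angle $\phi\in[0,\pi]$ with the geodesic from $z_0$ to $o$.
By the ${\rm CAT}(0)$ law of cosines \cite[II.1.9]{BH}, its squared distance
from $o$ is at least $D^2+\ell^2-2D\ell\cos\phi$. If it belongs to $S$, then
$\ell\le2D\cos\phi$. So $S_0$ lies in the sector $\phi<\pi/2$ together with its
vertex, and $z_0\in\partial S$. Choose a natural coordinate with $w(z_0)=0$ on
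the larger sector $\phi<3\pi/4$, and identify $S_0$ with its image. Then
\[
 |w|^2\le-2D\langle\xi_0,w\rangle\qquad\hbox{on }S_0,
\]
where the unit vector $-\xi_0$ points towards $o$.

Choose a unit vector $\xi=(\xi_1,\xi_2)$ with $\xi_1\xi_2\ne0$ and
$2D|\xi-\xi_0|<\ell_0/2$. Points of $S_0$ with $\langle\xi,w\rangle\ge0$ satisfy
$|w|\le2D|\xi-\xi_0|$. Hence $\langle\xi,w\rangle$ attains its maximum over
$S_0$ at a point $w_1=u_1+iv_1$ with $|w_1|<\ell_0/2$. Call this point $z_1$ in
the $z$-plane. It belongs to $\partial S$, and it may coincide with $z_0$.
Changing the signs of $u$ and $v$ if necessary, assume that $\xi_1,\xi_2>0$. Put
\[
 \rho=\langle\xi,w_1-w\rangle,\qquad
 T=\{w\in S_0:\ u\ge u_1-\delta,\ v\ge v_1-\delta\}.
\]
We have $\rho\ge0$ on $S_0$, so $T$ is a neighbourhood of $w_1$ in $S$ of
diameter $O(\delta)$. We take $\delta$ so small that $T$ stays away from the
boundary of the ball, lies in the domain of the germs used below, and contains
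no point of $Z$ other than possibly $z_1$.

\smallskip
\emph{Step 2: behaviour near $z_1$.} Let $k\ge0$ be the order of vanishing of
$P$ at $z_1$, and let $\kappa=2/(k+2)$. Near $z_1$ we have
$|w-w_1|\asymp|z-z_1|^{1/\kappa}$, and two points at distance $\ell$ in the
metric $|P||dz|^2$ are at Euclidean distance at most $C\ell^\kappa$.

The function $e^{2\sigma}=|\br_{,x}|^2$ belongs to $\cR(z_1)$ and is comparable
to an integer power of $|z-z_1|$. By \eqref{ring} we have
$|\nabla_z\sigma|\le C/|z-z_1|$, and the same bound holds for $\log|P|$. In the
natural coordinates this gives
\begin{equation}\label{grad}
 |\nabla\vt|\le C/|w-w_1|\le C/\rho\qquad\hbox{on }T\setminus\{w_1\}.
\end{equation}

The function $|A|^2e^{2\sigma}$ is a polynomial in $e^{-2\sigma}$ and the
derivatives of $\br$. So it equals $\varphi/\psi\in\cR(z_1)$, and
$|K|^2+|M|^2=\varphi/(\psi|P|)$. The smooth function $\varphi$ is zero outside
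$S$, so it vanishes to infinite order on $\partial S$. Starting from $w\in T$
and moving in the direction $\xi$, one meets $\partial S$ within the distance
$\rho(w)$. Hence $|\varphi|\le C_j\,\rho^{\kappa j}$ on $T$ for every $j$. The
denominator $\psi|P|$ is bounded below by a fixed power of $|w-w_1|$, and
$|w-w_1|\ge\rho$. It follows that for every $L\ge1$ there is a least finite
constant $X_L$ such that
\begin{equation}\label{flat}
 |K|+|M|\le X_L\,\rho^L\qquad\hbox{on }T\setminus\{w_1\}.
\end{equation}

\smallskip
\emph{Step 3: uniqueness.} Let $w\in T\setminus\{w_1\}$ and $K(w)\ne0$. Move
from $w$ in the direction of increasing $u$ for as long as $K\ne0$. The segment
stays in $S$, and therefore in $T$. Along it $\rho$ decreases at the rate
$\xi_1$ and remains nonnegative. So it ends at a zero of $K$ or at $w_1$, and in
both cases $K$ tends to $0$, by \eqref{flat}. From \eqref{GMC}, \eqref{grad} and
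\eqref{flat} we get
\[
 |K(w)|\le\int|\vt_{,u}|\,|M|\,du\le CX_L\int\rho^{L-1}du
 \le\frac{CX_L}{\xi_1L}\,\rho(w)^L .
\]
The same argument in the direction of $v$ bounds $|M(w)|$. Thus
$X_L\le C(\xi_1^{-1}+\xi_2^{-1})L^{-1}X_L$, with $C$ independent of $L$. For
large $L$ this forces $X_L=0$. So $A$ vanishes in a punctured neighbourhood of
$z_1$, which contradicts $z_1\in S$.
\end{proof}

\section{Isothermic planes as rational soliton surfaces}\label{final}

We can now state and prove the main result.

\begin{Th}\label{main}
Let $\br:\C\to\E^d$ be a smooth, complete, conformal immersion of finite total
curvature, isothermic with respect to $P\,dz^2$, where $P$ is a polynomial of
degree $N$. Let $m$ be its order at infinity and $n=\lfloor m/(N+2)\rfloor$.
Then there are a rational function $g$ and points
$\bp_1,\dots,\bp_n\in\E^d$ from which $\br$ is obtained as follows.
\begin{enumerate}
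\item[(a)] Put $\br_0=\be_1g(z)$. The system \eqref{ODE} provides a wave
function $\Psi_0$ of $\br_0$ whose Taylor coefficients in $t$ are rational in
$x,y$.
\item[(b)] For $j=1,\dots,n$ put $\bs_j=\br_{j-1}-\bp_j$ and
\begin{equation}\label{rec}
 \Psi_j=\mat{1}{-\bs_j}{t\,\bs_j^{-1}}{0}\Psi_{j-1}\mat{1}{-\bp_j/t}{0}{1/t},
 \qquad \br_j=(\Psi_j)_{12}\big|_{t=0}.
\end{equation}
\item[(c)] Up to a rigid motion, $\br=\br_n$, and $\Psi_n$ is its wave function.
\end{enumerate}
In particular, $\br$ is a rational function of $x$ and $y$, and
\[
 \int|H|^2dS\in4\pi\Z,\qquad \int|A|^2dS\in8\pi\Z .
\]
\end{Th}

\begin{proof}
We use only that $\br$ is admissible and $m\ge0$. Suppose that $m\ge N+2$. By
Lemma~\ref{closed}, the surface $\br^*$ is admissible and has order
$N-m\le-2$ at infinity. By Lemma~\ref{order} it has a limit $\br^*(\infty)$.
The surface
\begin{equation}\label{down}
 \bigl(\br^*-\br^*(\infty)\bigr)^{-1}
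\end{equation}
is admissible, and its order at infinity is $-(N-m)-2=m-(N+2)$. It does not
change when $\br$ or $\br^*$ is translated.

Applying \eqref{down} $n$ times, we get admissible surfaces
$\tilde\br_n=\br,\tilde\br_{n-1},\dots,\tilde\br_0$. The order $m_0$ of
$\tilde\br_0$ at infinity satisfies $0\le m_0\le N+1$. If $m_0=N+1$, the
admissible surface $\tilde\br_0^*$ has order $-1$, contrary to
Lemma~\ref{order}. So $m_0\le N$. By Propositions~\ref{outer} and~\ref{inner},
$\tilde\br_0$ is planar. After a rotation of all the surfaces,
Lemma~\ref{planar} shows that $\tilde\br_0$ is a translate of a surface $\br_0$
as in (a).

By \eqref{down}, $\tilde\br_j$ is a Christoffel transform of
$\tilde\br_{j-1}^{-1}$. Suppose that $\br_{j-1}$ is a translate of
$\tilde\br_{j-1}$, and define $\bp_j$ by $\br_{j-1}-\bp_j=\tilde\br_{j-1}$. By
\eqref{step}, the matrix $\Psi_j$ in \eqref{rec} is a wave function of a
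translate $\br_j$ of $\tilde\br_j$. This proves (b) and (c). The recursion
\eqref{rec} preserves the rationality of the Taylor coefficients, so $\br_n$ is
rational.

For $\br_0$ we have $W=\Gamma=0$. An inversion changes each order by an even
integer, so by \eqref{GB} it changes $\Gamma$ by a multiple of $4\pi$. By
\eqref{Wrule}, the property $W,\Gamma\in4\pi\Z$ survives both transformations.
Finally, $\cE=4W-2\Gamma$.
\end{proof}

In the setting of \cite{CGS}, where $z=u+iv$ is itself a natural coordinate,
the planar map can be determined too. No differential equation then remains to
be solved.

\begin{Th}\label{entire}
Let $P=1$ in Theorem~\ref{main}. Then one can take $g=cz$ with $c>0$, and
\begin{equation}\label{vac}
 \Psi_0=\mat{\be_1\cosh(\sqrt t\,z)\,\be_1}{c\,\be_1\sinh(\sqrt t\,z)/\sqrt t}
 {c^{-1}\sqrt t\,\sinh(\sqrt t\,z)\,\be_1}{\cosh(\sqrt t\,z)} .
\end{equation}
Moreover $m=2n$, and
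\begin{equation}\label{values}
 \int|A|^2dS=8\pi n^2,\qquad \int|H|^2dS=2\pi n(n-1),\qquad
 \int K_G\,dS=-4\pi n .
\end{equation}
Conversely, for almost all $(c,\bp_1,\dots,\bp_n)$ the rational map $\br_n$
given by \eqref{vac} and \eqref{rec} is a smooth immersion of the whole plane.
Whenever it extends to such an immersion, it is complete and satisfies
\eqref{values}. For $d=3$ the parameter values with this property correspond
bijectively to the solutions $(\vt,k_1,k_2)$ of \eqref{GMC} on $\R^2$ with a
complete metric and total curvature $8\pi n^2$.
\end{Th}

\begin{proof}
In the proof of Theorem~\ref{main} we now have $m_0=0$ and $m=2n$. So $g'$ has a
finite nonzero limit $c$ at infinity, and after a rotation $c>0$. Suppose that
$g'$ is not constant. Then $g'=c(1+az^{-l}+O(z^{-l-1}))$ with $a\ne0$ and
$l\ge1$. In \eqref{ODE} put $t=\zeta^2$, $\lambda=\zeta z$ and
$Y=(\alpha,c\beta/\zeta)^T$, with $\zeta>0$ small. On the circle $|\lambda|=1$
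we get
\[
 Y_{,\lambda}=\bigl(T_1+a\zeta^l\lambda^{-l}T_2+O(\zeta^{l+1})\bigr)Y,\qquad
 T_1=\mat0110,\quad T_2=\mat01{-1}0 .
\]
The matrices $T_1$ and $T_2$ anticommute. So the monodromy of
$e^{-\lambda T_1}Y$ around this circle is
\[
 1+a\zeta^l\oint\lambda^{-l}\,T_2\,e^{2\lambda T_1}d\lambda+O(\zeta^{l+1})
 =1+\frac{2\pi i\,a\,\zeta^l}{(l-1)!}\,T_2(2T_1)^{l-1}+O(\zeta^{l+1}).
\]
This differs from the identity for small $\zeta$. But $\Psi_0$ is single-valued,
and it is invertible for small $t$, so all solutions of \eqref{ODE} are
single-valued. The contradiction shows that $g'=c$ (compare \cite{DG}). Formula
\eqref{vac} is verified by differentiation.

For an admissible surface with $P=1$ consider the number
\[
 \mathcal I=\cE-2\pi\Bigl(m(\infty)^2-\sum_{z_0\in Z}m(z_0)^2\Bigr).
\]
The Christoffel transformation preserves $\cE$ and changes the sign of every
order, so it preserves $\mathcal I$. By \eqref{GB},
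\[
 \mathcal I=4(W-\Gamma)-2\pi\Bigl(m(\infty)\bigl(m(\infty)+2\bigr)
 -\sum_{z_0\in Z}m(z_0)\bigl(m(z_0)+2\bigr)\Bigr).
\]
The product $m(m+2)$ is invariant under $m\mapsto-m-2$, so inversions also
preserve $\mathcal I$. For $\br_0$ we have $\mathcal I=0$. For an immersion of
the whole plane with $m(\infty)=2n$ it follows that $\cE=8\pi n^2$. Formula
\eqref{GB} gives $\Gamma=-4\pi n$, and $4W=\cE+2\Gamma$ gives $W$.

For the converse, start from \eqref{vac} with arbitrary parameters. By
Lemma~\ref{closed}, each $\br_j$ is admissible and has order $2j$ at infinity.
If $\br_n$ extends to an immersion of the plane, it is therefore complete, and
\eqref{values} holds by the computation just made. If $\br_{j-1}$ is an
immersion of the plane and $\bp_j$ does not lie on it, then $\br_j$ is again an
immersion of the plane. Each excluded set has measure zero in $\E^d$, so almost
all parameters are allowed.

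Let $d=3$. Solutions $(\vt,k_1,k_2)$ correspond to immersions modulo proper
rigid motions, and we have shown that every solution in question arises from
some parameters. The operation \eqref{down}, applied to $\br_j$, returns
$\br_{j-1}-\bp_j$, and it commutes with rotations. So if two sets of parameters
give congruent surfaces $\br_n$, the linear maps $\br_0$ differ by the same
rotation. Both have the form $c(u\be_1+v\be_2)$ with $c>0$, so the rotation is
the identity and the constants $c$ agree. Then the differences
$\br_{j-1}-\bp_j$ agree for all $j$, and this determines $\bp_1,\bp_2,\dots$ one
after another.
\end{proof}

Part of the argument is local at the end. It applies to surfaces of any
topology, and it shows that finite total curvature removes the freedom of
arbitrary smooth functions there.

\begin{Th}\label{ends}
Let $\br$ be a smooth conformal immersion of $\{|z|\ge R\}$, complete at
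infinity and of finite total curvature. Suppose that it is isothermic with
respect to a quadratic differential with a pole of order $N+4\ge4$ at infinity,
and that its order $m$ satisfies $m\not\equiv-1\pmod{N+2}$. Then, near infinity,
$\br$ arises from a planar meromorphic map by $\lfloor m/(N+2)\rfloor$ steps,
each an inversion followed by a Christoffel transformation. In particular,
$\br$ is real analytic near infinity.
\end{Th}

\begin{proof}
If $m\ge N+2$, then $|\eta|=O(|z|^{-2})$. So $\eta$ has no period around
infinity, and $\br^*$ is single-valued. The statements of Lemma~\ref{closed}
about orders and about the finiteness of $\cE$ were proved by local arguments.
Hence \eqref{down} is defined near infinity, has finite total curvature, and has
order $m-(N+2)$. We repeat this until the order $m_0$ is less than $N+2$. By
hypothesis $m_0\le N$, so the last surface is planar near infinity by
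Proposition~\ref{outer}. It is meromorphic because $|g'|\asymp|z|^{m_0}$. Both
transformations preserve real analyticity.
\end{proof}

Let us look at the first members of the family in Theorem~\ref{entire}, with
$d=3$ and $c=1$. For $n=0$ we have the plane. For $n=1$ and $\bp_1=-\be_3$ we
get, up to translation, Enneper's surface
\[
 \br_1=\Bigl(u-\tfrac13u^3+uv^2,\ -v+\tfrac13v^3-u^2v,\ v^2-u^2\Bigr),
\]
with $e^\vt=1+|z|^2$ and $|K-M|=4/(1+|z|^2)$. The point $\be_3$ does not lie on
it. With $\tau=|\br_1-\be_3|^2$, formulae \eqref{dual} and \eqref{inv} show that
the next surface has
\begin{gather*}
 e^\vt=\frac{\tau}{1+|z|^2},\qquad |H|=\frac2\tau,\\
 \tau=\tfrac19|z|^6+\tfrac12|z|^4-\tfrac16{\rm Re}\,z^4+|z|^2
 +2\,{\rm Re}\,z^2+1 .
\end{gather*}
It is a complete isothermic plane with nowhere vanishing mean curvature. Direct
integration gives $W=\int4(1+|z|^2)^{-2}du\,dv=4\pi$, in agreement with
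\eqref{values}.

Every polynomial $P$ occurs in Theorem~\ref{main}. Take $g=z$ and $n$ even, or
$g'=P$ and $n$ odd, and choose each $\bp_j$ off the preceding surface. Then all
$\Psi_j$ are smooth on $\C$. At a zero of $P$ of multiplicity $k$ the orders of
the surfaces $\br_j$ alternate between $0$ and $k$, and $\br_n$ is a complete
immersion.

We close with some comments on the hypotheses of Theorem~\ref{main}. The
circular cylinder, parametrized by the plane, shows that the total curvature
must be finite. The map $\be_1e^z$ shows that completeness cannot simply be
dropped. It can, however, be replaced by finiteness of the area. The order at
infinity then exists and is at most $-2$ by \cite[Theorem 3.1]{KL}, and one
additional inversion gives an admissible surface with $m\ge0$. A plane with a
smooth, compactly supported, rotationally symmetric bump is isothermic with
respect to $dz^2/z^2$ and is not analytic. So $P$ cannot be allowed a double
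pole in $\C$. We have not settled whether a nonplanar complete surface of finite
total curvature can be isothermic with respect to a transcendental entire $P$.

\end{document}
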